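\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\MM}{{\cal M}}
\newcommand{\PP}{{\cal P}}
\newcommand{\GG}{{\cal G}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Good measures for Schr\"odinger equations\\ with arbitrary measure potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all signed measures $\mu$ for which the equation $-Au+u\cdot\nu=\mu$ has a solution. Here $A$ generates a transient Markov process with a dual process and a Green function, and $\nu$ is any positive Borel measure that vanishes on semipolar sets. We assume neither symmetry of $A$ nor any finiteness of $\nu$. A solution exists if and only if a Feynman--Kac balayage of $\mu$ onto the singular set of $\nu$ is zero. For positive data this means that $\mu$ does not charge an explicit set. For signed data we show that no criterion of the latter type exists in general. We also characterize the existence of positive solutions for arbitrary signed potentials, and the closure of the set of admissible data for arbitrary complex potentials.
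\end{abstract}

\section{Introduction}

We work on a locally compact separable metric space $E$ carrying a fully supported Radon measure $m$. Let $A$ be the generator of a transient Markov process which has a dual process and a Green function $G$ with respect to $m$ (see Section \ref{sec2.1}). Self-adjoint Dirichlet operators with a Green function are of this kind. So are generators of non-symmetric transient L\'evy processes with absolutely continuous resolvent, the heat operator, and the restrictions of these operators to open sets. We study the equation
\begin{equation}
\label{eq1.1}
-Au+u\cdot\nu=\mu,
\end{equation}
in which the potential $\nu$ and the datum $\mu$ are measures. It is understood in the integral form
\[
u(x)+\int_EG(x,y)u(y)\,\nu(dy)=\int_EG(x,y)\,\mu(dy).
\]
As in \cite{BMP}, we call $\mu$ {\em good} if a solution exists. The problem is to describe the good measures.

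Two general answers are known. Klimsiak \cite{K1} treated self-adjoint $A$ and positive {\em smooth} $\nu$. Smoothness means that $\nu$ charges no set of zero capacity and is finite on each member of a nest. He proved that a bounded signed measure $\mu$ is good if and only if
\begin{equation}
\label{eq1.2}
|\mu_c|(N_\nu)=0,
\end{equation}
where $\mu_c$ is the part of $\mu$ concentrated on a polar set and $N_\nu$ is the singular set of $\nu$, recalled below. Orsina and Ponce \cite{OP} allowed $\nu=V\,dx$ with any Borel $V\colon E\to[0,\infty]$, but only for the Dirichlet Laplacian. They proved that a {\em positive} finite measure is good if and only if it vanishes on a set $Z$, the common zero set of the solutions with bounded positive data. Neither theorem covers the fractional Laplacian with a potential that is infinite on a ball, or too singular on a non-polar surface. For such potentials, they do not decide which signed measures are good even when $A=\Delta$.

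We solve the problem for the class $\PP$ of all positive Borel measures that vanish on semipolar sets. For self-adjoint $A$ this is the class of all positive measures that charge no set of zero capacity. A member of $\PP$ need not be $\sigma$-finite. Put
\begin{equation}
\label{eq1.3}
E_\nu=\Big\{y\in E:\int_OG(x,y)\,\nu(dx)<\infty\mbox{ for some cofinely open Borel }O\ni y\Big\}
\end{equation}
and $N_\nu=E\setminus E_\nu$. In the symmetric case these are the sets used in \cite{K1}. In our setting $N_\nu$ need not be polar. Let $Y$ be the dual process, let $\tau$ be its entrance time into $N_\nu$, and let $B$ be its (possibly infinite) additive functional associated with $\nu$. If $\nu=V\cdot m$, then $B_t=\int_0^tV(Y_s)\,ds$. The central object of the paper is the {\em defect kernel}
\begin{equation}
\label{eq1.4}
H(y,F)=\BE_y\big[e^{-B_\tau};\ \tau<\infty,\ Y_\tau\in F\big].
\end{equation}
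Our main result, Theorem \ref{th.main}, says that for every $\nu\in\PP$ and every signed measure $\mu$ whose Green potential converges,
\begin{equation}
\label{eq1.5}
\mu\mbox{ is good}\quad\Longleftrightarrow\quad \mu H:=\int_EH(y,\cdot)\,\mu(dy)=0.
\end{equation}
Moreover, $\mu H$ is the only measure on $N_\nu$ whose removal makes $\mu$ good. If $N_\nu$ is polar, which is the case in \cite{K1}, then \eqref{eq1.5} reduces to \eqref{eq1.2}. If it is not polar, the criterion \eqref{eq1.2} is false. The restriction $\nu\in\PP$ cannot be dropped (Remark \ref{rem.semi}). The heart of the proof, in Section \ref{sec3}, uses neither duality nor a Green function. For potentials that are functions, it gives \eqref{eq1.5} for every transient Borel right process, with solutions that are measures.

In Section \ref{sec5} we show that a positive measure is good if and only if it does not charge a set $Z_\nu\supset N_\nu$. We describe $Z_\nu$ by means of Green functions and harmonic measures of the unperturbed operator. This extends the theorem of Orsina and Ponce to all our operators and potentials. It is natural to expect that a signed $\mu$ is good exactly when $|\mu|$ vanishes on some fixed set. We prove that this is true if and only if $Z_\nu=N_\nu$. For the fractional Laplacian there is a dichotomy: either $Z_\nu=N_\nu$, or no non-zero positive measure is good.

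In Section \ref{sec6} we drop the positivity of the potential. For any signed potential we give a necessary and sufficient condition for the existence of a positive solution with given positive datum. For any complex potential we show that \eqref{eq1.2} is equivalent to solvability up to a diffuse measure, and we identify the closure of the set of good measures. That set is closed, so that the criterion is exact, for sectorial potentials and for potentials with a subcritical or uniformly integrable negative part. In general it is not closed, and for such potentials and sign-changing solutions we do not have an exact criterion.

Several ingredients come from earlier work. Additive functionals of measures with no finiteness property were introduced for Brownian motion by Baxter, Dal Maso and Mosco \cite{BDM} and Sturm \cite{Sturm}. For right processes they were studied by Getoor \cite{G1}, who applied them to Schr\"odinger equations in function spaces; see also \cite{BB}. Duality solutions for non-smooth potentials go back to Malusa and Orsina \cite{MO}. For the Laplacian, it is known that such a solution satisfies the equation up to a measure carried by the zero set of the torsion function (\cite[Proposition 4.1]{OP}; see \cite{BOP} for signed potentials). The kernel \eqref{eq1.4} computes this measure. The fractional Laplacian with potentials having finitely many singular points is treated in \cite{GV}. The equality $Z=N_\nu$ for smooth potentials is in \cite{K2}, and a one-dimensional criterion for the existence of positive supersolutions is in \cite{BST}. Our identity \eqref{eq3.5} refines the classical resolvent formula for a multiplicative functional \cite[Chapter III]{BG}. We split the killing into a continuous part, which produces $u\cdot\nu$, and a final jump, which produces $H$.

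\section{Preliminary results}
\label{sec2}

This section fixes the standing assumptions, lists the classical facts we rely on, and reduces a general potential to a convenient form.

We write $\langle\mu,f\rangle=\int f\,d\mu$, and $f\cdot\mu$ for the measure with density $f$ with respect to $\mu$. We set $0\cdot\infty=0$. A kernel $L$ acts on functions by $f\mapsto Lf$ and on measures by $\mu\mapsto\mu L$. Measures are identified with their completions, and kernels are universally measurable.

\subsection{Processes in duality and potential theory}
\label{sec2.1}

Let $\BX$ and $\hat\BX$ be standard processes on $E$ in duality with respect to $m$ in the sense of \cite[Section VI.1]{BG}. This means that their resolvents are absolutely continuous and adjoint to each other with respect to $m$. We assume that both are transient: their potential kernels $R$ and $\hat R$ map some strictly positive Borel function to a bounded one. The operator $A$ is the generator of $\BX$. Notions attached to $\hat\BX$ carry the prefix ``co''. The setting of \cite{K1} is the case $\hat\BX=\BX$.

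There is a Borel function $G\ge0$, excessive in the first variable and coexcessive in the second, such that for
\[
R\mu(x)=\int_EG(x,y)\,\mu(dy),\qquad \hat R\mu(y)=\int_EG(x,y)\,\mu(dx)
\]
we have $Rf=R(f\cdot m)$ and $\hat Rf=\hat R(f\cdot m)$.

All paths below are paths of the dual process. We denote it by $Y$, its laws by $\BP_y$, its shifts by $\theta_t$ and its life time by $\zeta$. Functions vanish at the cemetery. PCAF stands for a finite positive continuous additive functional without exceptional set, which we always take to be perfect. ``Q.e.'' means outside a polar set. We use the following facts.

\begin{enumerate}[(P1)]
\item Excessive and coexcessive functions are Borel, and they are finite q.e.\ if they are finite $m$-a.e. The two processes have the same polar sets and the same semipolar sets, and $m$ vanishes on these. A cofinely open Borel set differs from a finely open Borel set by a semipolar set. See \cite[Sections V.1, VI.1]{BG}.

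\item Every family of finely open sets has a countable subfamily whose union contains each member of the family up to a semipolar set. This is Doob's quasi-Lindel\"of principle \cite{Doob}.

\item A finite measure in $\PP$ is a countable sum of positive measures $\sigma_k$ with $\hat R\sigma_k$ bounded. If $\sigma\in\PP$ is finite and $\hat R\sigma$ is bounded, then there is a PCAF $C$ of $Y$ such that
\[
\BE_y\int_0^\infty f(Y_t)\,dC_t=\hat R(f\cdot\sigma)(y)
\]
for all $y\in E$ and Borel $f\ge0$. A PCAF with bounded potential is determined by its potential. See \cite{Revuz,FG} and \cite[Section IV.2]{BG}.

\item For every finely closed Borel set $F$ there is a finite measure $\pi\in\PP$ carried by $F$ such that $O\cap F$ is semipolar whenever $O$ is a finely open Borel set with $\pi(O)=0$. Indeed, $F$ is the union of a semipolar set and a finely perfect set \cite{Del}. The latter is the fine support of a PCAF of $\BX$ \cite{Azema,GM}, and one takes $\pi$ equivalent to its Revuz measure.
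\end{enumerate}

\subsection{Potentials and solutions}
\label{sec2.2}

Let $\MM$ be the space of signed measures $\mu$ such that $\langle|\mu|,\hat Rg\rangle<\infty$ for some strictly positive Borel $g$. Equivalently, $|\mu|$ is $\sigma$-finite and $R|\mu|<\infty$ q.e. This space contains the space $\MM_1$ of bounded measures, as well as the weighted classes of \cite[Section 6]{K1}.

\begin{definition}
\label{def.sol}
Let $\nu\in\PP$ and $\mu\in\MM$. A real Borel function $u$ is a {\em (strong duality) solution} to \eqref{eq1.1} if $u\cdot\nu\in\MM$ and
\[
u+R(u\cdot\nu)=R\mu\quad\mbox{q.e.}
\]
If such a function exists, $\mu$ is called {\em good}.
\end{definition}

We shall see that $u\in L^1(E;\nu)$ automatically when $\mu\in\MM_1$. Hence in the setting of \cite{K1} this is the notion used there.

Call a Borel set {\em quasi-open} if it differs from a finely open Borel set by a semipolar set. Let $\cal L$ be the class of Borel functions $f\ge0$ such that $\{f>c\}$ is quasi-open for all $c>0$. It is closed under products. By (P1) it contains coexcessive functions and indicators of cofinely open Borel sets. It also contains $|u|$ whenever $u=R\beta$ q.e.\ with $\beta\in\MM$, since polar sets are finely closed.

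The next lemma replaces $\nu$ by an equivalent measure with a density. Reductions of this kind are familiar from \cite{BDM,G1}.

\begin{lemma}
\label{lm.red}
Let $\nu\in\PP$. There are a finite measure $\sigma\in\PP$ with $m\ll\sigma$ and $\hat R\sigma\le1$, and a Borel function $V\colon E\to[0,\infty]$, such that $\nu'=V\cdot\sigma$ has the following properties.
\begin{enumerate}[\rm(i)]
\item If $f\in\cal L$ and one of $\langle\nu,f\rangle$, $\langle\nu',f\rangle$ is finite, then $f\cdot\nu=f\cdot\nu'$.
\item For every $\mu\in\MM$, equation \eqref{eq1.1} has the same solutions for $\nu$ and for $\nu'$, and $u\cdot\nu=u\cdot\nu'$ for each of them.
\end{enumerate}
If $\nu$ is a countable sum of finite measures, we may take $\nu'=\nu$.
\end{lemma}
\begin{proof}
Apply (P2) to the finely open Borel sets of finite $\nu$-measure, and let $D$ be the resulting countable union. Let $\pi$ be given by (P4) for $F=E\setminus D$, and set
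\[
\nu'=\one_D\cdot\nu+\infty\cdot\pi.
\]
Let $O$ be quasi-open. If $\nu(O)<\infty$, then $O\cap F$ is semipolar by the choice of $D$. If $\nu'(O)<\infty$, then $\pi(O)=0$, and again $O\cap F$ is semipolar. In both cases $\nu$ and $\nu'$ agree on Borel subsets of $O$. Taking $O=\{f>1/n\}$ gives (i).

Let $u$ be a solution for one of the two measures. Then $|u|\hat Rg\in\cal L$ is integrable with respect to that measure for some $g>0$ with $\hat Rg$ bounded. Since $\hat Rg>0$, (i) gives $u\cdot\nu=u\cdot\nu'$, and (ii) follows.

The measure $\nu'+m$ is a countable sum of finite measures in $\PP$. By (P3) it is a sum of finite measures $\sigma_k$ with $\hat R\sigma_k$ bounded. Put $\sigma=\sum_kc_k\sigma_k$ with sufficiently small $c_k>0$. Then $m$ and $\nu'$ have densities with respect to $\sigma$. This last step applies to $\nu$ itself if $\nu$ is a countable sum of finite measures.
\end{proof}

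\section{Exploding additive functionals and the defect kernel}
\label{sec3}

No duality or absolute continuity is needed in this section. Here $Y$ is any transient Borel right process with potential kernel $\hat R$, and we keep the prefix ``co'' for the notions attached to it. We use two standard consequences of transience (see \cite{G0}). Every coexcessive function is an increasing limit of potentials $\hat Rf_n$ with $f_n\ge0$. A positive measure $\mu$ is determined by $\mu\hat R$ if the latter is $\sigma$-finite.

Fix a PCAF $C$ of $Y$ and put $Uf(y)=\BE_y\int_0^\infty f(Y_t)\,dC_t$. We assume that there are finite Borel functions $a\ge0$ and $g_0>0$ such that
\begin{equation}
\label{eq3.1}
dt=a(Y_t)\,dC_t\ \mbox{ on }[0,\zeta),\qquad Ug_0\le1.
\end{equation}
For example, $C_t=t\wedge\zeta$ is allowed. By \eqref{eq3.1}, $C$ increases strictly on $[0,\zeta)$ and $\hat Rf=U(af)$.

Let $V\colon E\to[0,\infty]$ be Borel, and define
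\[
B_t=\int_0^tV(Y_s)\,dC_s,\qquad S=\inf\{t\ge0:B_t=\infty\},\qquad N=\{y:\BP_y(S=0)=1\}.
\]
The process $B$ is finite and continuous on $[0,S)$, left continuous at $S$, and infinite after $S$. The value $B_S$ may be finite. By the zero-one law, $\BP_y(S>0)=1$ for $y\notin N$. We introduce three kernels:
\begin{align*}
Wf(y)&=\BE_y\int_0^\infty e^{-B_t}f(Y_t)\,dC_t,\\
Kf(y)&=W(Vf)(y)=\BE_y\int_0^Se^{-B_t}f(Y_t)\,dB_t,\\
Hf(y)&=\BE_y\big[e^{-B_S}f(Y_S);\,S<\infty\big].
\end{align*}

We repeatedly use the Markov property in the form
\begin{equation}
\label{eq3.2}
\BE_y\int_0^\infty F\circ\theta_s\,dL_s=\BE_y\int_0^\infty(\BE_{Y_s}F)\,dL_s,
\end{equation}
where $F\ge0$ and $L$ is adapted, continuous and increasing. Let $B^n$ and $W_n$ correspond to $V_n=V\wedge n$. Integrating the identity $1=e^{-B^n_t}+\int_0^te^{-(B^n_t-B^n_s)}\,dB^n_s$ against $f(Y_t)\,dC_t$ and using \eqref{eq3.2}, we get
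\begin{equation}
\label{eq3.3}
Uf=W_nf+U(V_nW_nf),\quad f\ge0.
\end{equation}
Also $W_nf\searrow Wf$ if $0\le f\le g_0$.

\begin{lemma}
\label{lm.ker}
\begin{enumerate}[\rm(i)]
\item The function $\phi=Wg_0$ is a difference of bounded coexcessive functions. Moreover, $N=\{\phi=0\}$ and $U(V\phi)\le1$.
\item Let $\tau=\inf\{t\ge0:Y_t\in N\}$. Then $S\le\tau$ a.s.\ and
\begin{equation}
\label{eq3.4}
Hf(y)=\BE_y\big[e^{-B_\tau}f(Y_\tau);\,\tau<\infty\big].
\end{equation}
Each $H(y,\cdot)$ is carried by $N$, and $H(y,\cdot)=\delta_y$ for $y\in N$. In particular, $H^2=H$ and $HW=HK=0$.
\item We have
\begin{equation}
\label{eq3.5}
U=W+KU+HU,
\end{equation}
and $K\rho+H\rho\le\rho$ for every coexcessive $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the Markov property,
\[
\BE_y(Ug_0-\phi)(Y_s)=\BE_y\int_s^\infty\Big(1-e^{-\int_s^tV(Y_r)\,dC_r}\Big)g_0(Y_t)\,dC_t.
\]
This increases to $(Ug_0-\phi)(y)$ as $s\searrow0$. So $Ug_0-\phi$ is coexcessive, as is $Ug_0$. Since $C$ increases strictly, $\phi(y)>0$ if and only if $\BP_y(S>0)>0$. By \eqref{eq3.3}, $U(V_n\phi)\le U(V_nW_ng_0)\le1$, and we let $n\to\infty$.

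(ii) By (i), $N$ is nearly Borel and cofinely closed, so $Y_\tau\in N$ on $\{\tau<\infty\}$. By the strong Markov property $S\circ\theta_\tau=0$ there. Hence $S\le\tau$. On $\{S<\infty,\,B_S<\infty\}$ we have $S<\zeta$, because $C$ is constant after $\zeta$. On this event additivity gives $S\circ\theta_S=0$, so $Y_S\in N$ a.s.\ by the strong Markov property. Therefore
\[
\{S<\infty,\,B_S<\infty\}=\{\tau<\infty,\,B_\tau<\infty\}\quad\mbox{a.s.},
\]
and $S=\tau$ on this event. This proves \eqref{eq3.4}. The remaining assertions follow, since $W(y,\cdot)=0$ for $y\in N$.

(iii) Considering the cases $t\le S$ and $t>S$, we see that
\[
1=e^{-B_t}+\int_0^{t\wedge S}e^{-B_s}\,dB_s+e^{-B_S}\one_{\{S<t\}},\quad t\ge0.
\]
Integrate against $f(Y_t)\,dC_t$ with $f\ge0$, and take expectations. The first term on the right gives $Wf$. The second gives $KUf$, by Fubini's theorem and \eqref{eq3.2}. The third gives $HUf$, by the strong Markov property at $S$. This is \eqref{eq3.5}. It yields $K\rho+H\rho\le\rho$ for $\rho=U(af)=\hat Rf$, and then for all coexcessive $\rho$ by monotone convergence.
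\end{proof}

Let $\MM_U$ be the space of signed measures $\mu$ with $\langle|\mu|,Ug\rangle<\infty$ for some Borel $g>0$. By Lemma \ref{lm.ker}(iii), $K$ and $H$ map $\MM_U$ into itself.

\begin{theorem}
\label{th.abs}
Let $\mu\in\MM_U$. There is a $\sigma$-finite signed measure $\xi$ such that
\begin{equation}
\label{eq3.6}
V\cdot\xi\in\MM_U,\qquad \xi+(V\cdot\xi)U=\mu U,
\end{equation}
if and only if $\mu H=0$. In that case $\xi=\mu W$ and $V\cdot\xi=\mu K$.
\end{theorem}
\begin{proof}
We have $V\cdot(\mu W)=\mu K\in\MM_U$, and by \eqref{eq3.5},
\begin{equation}
\label{eq3.7}
\mu W+(\mu K)U=\mu U-(\mu H)U.
\end{equation}
So $\xi=\mu W$ satisfies \eqref{eq3.6} when $\mu H=0$.

Conversely, let $\xi$ satisfy \eqref{eq3.6}. Choose $0<g\le g_0$ such that $Ug$ is integrable with respect to $|\mu|+V\cdot|\xi|$. Since $Ug>0$, we have $V<\infty$ $|\xi|$-a.e. Let $0\le f\le g$. By \eqref{eq3.3}, $U(V_nW_nf)\le Ug$, so we may test \eqref{eq3.6} with both $f$ and $V_nW_nf$. This gives
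\[
\langle\xi,V_nW_nf\rangle=\langle\mu-V\cdot\xi,\,Uf-W_nf\rangle
=\langle\xi,f\rangle-\langle\mu,W_nf\rangle+\langle\xi,VW_nf\rangle,
\]
that is,
\[
\langle\xi,f\rangle=\langle\mu,W_nf\rangle-\langle\xi,(V-V_n)W_nf\rangle.
\]
The last integrand is bounded by $V\,Ug$ and tends to zero $|\xi|$-a.e. By dominated convergence $\langle\xi,f\rangle=\langle\mu,Wf\rangle$. Thus $\xi=\mu W$ and $V\cdot\xi=\mu K$.

Comparing \eqref{eq3.6} with \eqref{eq3.7}, we get $(\mu H)U=0$. Multiplying by $a$, we find that the $\sigma$-finite measures $(\mu^+H)\hat R$ and $(\mu^-H)\hat R$ are equal. Hence $\mu H=0$.
\end{proof}

\begin{remark}
For $C_t=t\wedge\zeta$, \eqref{eq3.6} is the integral form of the stationary Kolmogorov equation $-L^*\xi+V\cdot\xi=\mu$, where $L$ generates $Y$. So Theorem \ref{th.abs} describes the good measures for every Borel $V\ge0$, even when there is no Green function.
\end{remark}

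\section{Strong duality solutions to Schr\"odinger equations}
\label{sec4}

We return to the assumptions of Section \ref{sec2}. Fix $\nu\in\PP$, take $\sigma$, $V$ and $\nu'$ from Lemma \ref{lm.red}, and let $C$ be the PCAF associated with $\sigma$ by (P3). Then $U1\le1$. Write $m=a\cdot\sigma$ with $a$ finite. If $g>0$ and $\hat Rg$ is bounded, the PCAFs $\int_0^t(ag)(Y_s)\,dC_s$ and $\int_0^tg(Y_s)\,ds$ both have potential $\hat Rg$, so they coincide. Thus \eqref{eq3.1} holds with $g_0=1$, and Section \ref{sec3} applies.

For a positive $\sigma$-finite measure $\beta$, Fubini's theorem gives
\begin{equation}
\label{eq4.1}
\beta U=(R\beta)\cdot\sigma.
\end{equation}
Since $m\ll\sigma$ and $\sigma$ charges no polar set, it follows from (P1) that $\MM_U=\MM$, and that \eqref{eq4.1} holds for all $\beta\in\MM$.

The proof of the next proposition follows the one given in \cite{K1} for smooth measures.

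\begin{proposition}
\label{prop.N}
The set $N$ of Section \ref{sec3} equals $N_\nu$.
\end{proposition}
\begin{proof}
Let $O\ni y$ be a cofinely open Borel set. The function $\one_OG(\cdot,y)$ belongs to $\cal L$, so by Lemma \ref{lm.red}(i),
\[
\int_OG(x,y)\,\nu(dx)=U(V\one_O)(y)=\BE_y\int_0^\infty\one_O(Y_t)V(Y_t)\,dC_t.
\]
If this is finite, then $\BP_y(S>0)=1$, because $Y$ stays in $O$ for a positive time. Conversely, let $y\notin N$ and $O=\{\phi>\phi(y)/2\}$. By Lemma \ref{lm.ker}(i), $O$ is cofinely open and the integral is at most $2/\phi(y)$.
\end{proof}

In particular, $H$ is the kernel \eqref{eq1.4}. For $\mu\in\MM$ we set
\[
w_\mu=R\mu-R(\mu K)-R(\mu H)
\]
on $\{R|\mu|<\infty\}$, and $w_\mu=0$ elsewhere. Lemma \ref{lm.ker}(iii) with $\rho=G(x,\cdot)$ shows that $w_\mu$ is well defined, that $|w_\mu|\le R|\mu|$, and that $w_\mu\ge0$ if $\mu\ge0$. By \eqref{eq3.7} and \eqref{eq4.1}, $w_\mu\cdot\sigma=\mu W$. Hence
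\[
\int_Ew_\mu\eta\,dm=\int_E\Big(\BE_y\int_0^\zeta e^{-B_t}\eta(Y_t)\,dt\Big)\,\mu(dy)
\]
whenever $\langle|\mu|,\hat R|\eta|\rangle<\infty$. So $w_\mu$ is the duality solution in the terminology of \cite{MO,K1}.

\begin{theorem}
\label{th.main}
Let $\nu\in\PP$ and $\mu\in\MM$.
\begin{enumerate}[\rm(i)]
\item Equation \eqref{eq1.1} has a solution if and only if $\mu H=0$. Every solution equals $w_\mu$ q.e.
\item The measure $\mu H$ is the only $\gamma\in\MM$ carried by $N_\nu$ for which $\mu-\gamma$ is good. The solution with datum $\mu-\mu H$ is $w_\mu$, and $w_\mu\cdot\nu=\mu K$.
\item For every coexcessive $\rho$, in particular for $\rho\equiv1$,
\[
\int_E\rho|w_\mu|\,d\nu+\int_E\rho\,d|\mu H|\le\int_E\rho\,d|\mu|.
\]
\item If $\mu\in\MM_1$, then its total variation distance from the set of bounded good measures is $\|\mu H\|_{TV}$.
\end{enumerate}
\end{theorem}
\begin{proof}
From $w_\mu\cdot\sigma=\mu W$ we get $w_\mu\cdot\nu'=\mu K$. By its definition, $w_\mu$ is therefore a solution for the potential $\nu'$ and the datum $\mu-\mu H$. By Lemma \ref{lm.red}(ii) it is also a solution for $\nu$, and $w_\mu\cdot\nu=\mu K$. In particular, $\mu$ is good if $\mu H=0$.

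Now let $u$ be a solution with datum $\mu$. By Lemma \ref{lm.red}(ii) and \eqref{eq4.1}, the measure $\xi=u\cdot\sigma$ satisfies \eqref{eq3.6}, and $V\cdot\xi=u\cdot\nu$. Theorem \ref{th.abs} gives $\mu H=0$ and $u\cdot\nu=\mu K$. Hence $u=R\mu-R(\mu K)=w_\mu$ q.e. This proves (i).

If $\gamma$ is carried by $N_\nu$, then $\gamma H=\gamma$. By (i), $\mu-\gamma$ is then good if and only if $\gamma=\mu H$. This completes the proof of (ii). Assertion (iii) follows from $w_\mu\cdot\nu=\mu K$ and Lemma \ref{lm.ker}(iii). Finally, if $\beta\in\MM_1$ is good, then
\[
\|\mu-\beta\|_{TV}\ge\|(\mu-\beta)H\|_{TV}=\|\mu H\|_{TV},
\]
with equality for $\beta=\mu-\mu H$.
\end{proof}

By (ii), the kernels $H$ and $K$ depend only on $A$ and $\nu$, and not on the choice of $\sigma$ and $V$.

A measure is {\em diffuse} if it vanishes on polar sets. Each bounded measure splits uniquely as $\mu=\mu_d+\mu_c$, with $\mu_d$ diffuse and $\mu_c$ carried by a polar set.

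\begin{corollary}
\label{cor.polar}
The equivalence ``$\mu$ is good if and only if $|\mu_c|(N_\nu)=0$'' holds for all $\mu\in\MM_1$ if and only if $N_\nu$ is polar.
\end{corollary}
\begin{proof}
If $N_\nu$ is polar, then $H(y,\cdot)=0$ for $y\in E_\nu$, so $\mu H=\one_{N_\nu}\cdot\mu=\one_{N_\nu}\cdot\mu_c$. If it is not polar, there are $y\in E$ and $t>0$ such that $T=t+\tau\circ\theta_t$ is finite with positive $\BP_y$-probability. The measure $\gamma=\BP_y(T<\infty,\,Y_T\in\cdot)$ is diffuse and carried by $N_\nu$. It is not good, since $\gamma H=\gamma\ne0$.
\end{proof}

For self-adjoint $A$ and smooth $\nu$ the set $N_\nu$ is polar \cite{K1,K2}. So Corollary \ref{cor.polar} contains the main theorem of \cite{K1}.

\begin{example}
In the non-symmetric case it is the cofine topology that matters in \eqref{eq1.3}. Let $A=\Delta-\partial_t$ on $\BR^d\times(-1,1)$, so that $Y$ is a space-time Brownian motion moving forward in time. Consider the locally integrable potentials
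\[
\nu_\pm=\one_{\{\pm t>0\}}(|x|^2+|t|)^{-1}\,dx\,dt.
\]
By the law of the iterated logarithm, $N_{\nu_+}$ consists of the origin, while clearly $N_{\nu_-}=\emptyset$. Thus the Dirac mass at the origin is good for $\nu_-$ but not for $\nu_+$. Using the fine topology and $G(y,x)$ in \eqref{eq1.3} would give the opposite answer.
\end{example}

\begin{remark}
\label{rem.semi}
A solution is determined only q.e., so $\nu$ must vanish on polar sets for $u\cdot\nu$ to make sense. Theorem \ref{th.main} fails if $\nu$ merely has this property. Let $A=-d/dt$ on $(-1,1)$, so that $G(x,y)=\one_{\{x>y\}}$. Points are semipolar, and only the empty set is polar. For $\nu=3\sum_{k\ge2}\delta_{-1/k}$ we have $N_\nu=\emptyset$, since the intervals $[y,y+\varepsilon)$ are cofinely open. Yet $\delta_{-3/4}$ is not good. The equation forces $u(-1/k)=(-2)^{k-2}$, and then $u\cdot\nu\notin\MM$.
\end{remark}

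\section{Positive data and the set $Z_\nu$}
\label{sec5}

For a positive measure, the condition $\mu H=0$ says that $\mu$ does not charge $\{H1>0\}$. We now describe this set without reference to the perturbed operator.

Let $O\ni y$ be a cofinely open Borel set, and let $\tau_O\le\zeta$ be the first exit time of $Y$ from $O$. The harmonic measure and the Green function of $O$ with pole $y$ are
\[
\omega^O_y=\BP_y(\tau_O<\zeta,\,Y_{\tau_O}\in\cdot),\qquad G^O_y=G(\cdot,y)-R\omega_y^O.
\]
The function $G^O_y$ is defined and non-negative q.e. We set
\[
Z_\nu=N_\nu\cup\big\{y\in E:\ G^O_y\in L^1(E;\nu)\mbox{ and }\omega^O_y(N_\nu)>0\mbox{ for some such }O\big\}.
\]

\begin{proposition}
\label{prop.Z}
We have $Z_\nu=\{H1>0\}$. This set is Borel, and $Z_\nu\setminus N_\nu$ is cofinely open.
\end{proposition}
\begin{proof}
By \eqref{eq4.1} and the strong Markov property, $\langle\sigma,fG^O_y\rangle=\BE_y\int_0^{\tau_O}f(Y_t)\,dC_t$ for $f\ge0$. Since $G^O_y\in\cal L$, Lemma \ref{lm.red}(i) gives
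\begin{equation}
\label{eq5.1}
\langle\nu,G^O_y\rangle=\BE_yB_{\tau_O}.
\end{equation}
Put $h=H1$. Then $h=1$ on $N_\nu$, and on $E_\nu$,
\[
h(y)=\BP_y(\tau<\infty)-\BE_y[1-e^{-B_\tau};\,\tau<\infty].
\]
As in the proof of Lemma \ref{lm.ker}(i), both terms are excessive for $Y$ killed on leaving the cofinely open set $E_\nu$. They are therefore Borel and cofinely continuous on $E_\nu$ (see \cite[Section III.5]{BG}). It remains to show that for $y\in E_\nu$ we have $y\in Z_\nu$ if and only if $h(y)>0$.

Let $O$ be as in the definition of $Z_\nu$. By \eqref{eq5.1}, $B_{\tau_O}<\infty$ $\BP_y$-a.s. On the event $\{Y_{\tau_O}\in N_\nu\}$, which has positive probability, $\tau\le\tau_O<\infty$ and so $B_\tau<\infty$. Thus $h(y)>0$.

Conversely, let $0<c<h(y)$ and $O=\{x\in E_\nu:h(x)>c\}$. By \eqref{eq3.2} and \eqref{eq3.4},
\[
c\,\BE_yB^n_{\tau_O}\le\BE_y\int_0^\tau h(Y_t)\,dB^n_t
\le\BE_y\Big[\int_0^\tau e^{-(B^n_\tau-B^n_t)}\,dB^n_t;\,\tau<\infty\Big]\le1.
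\]
Letting $n\to\infty$ and using \eqref{eq5.1}, we get $G^O_y\in L^1(E;\nu)$. Since $\tau_O\le\tau$, the strong Markov property gives
\begin{equation}
\label{eq5.2}
h(y)=\BE_y\big[e^{-B_{\tau_O}}h(Y_{\tau_O});\,\tau_O<\zeta\big].
\end{equation}
On $\{\tau_O<\zeta\}$ we have $Y_{\tau_O}\notin O$, so either $Y_{\tau_O}\in N_\nu$ or $h(Y_{\tau_O})\le c$. Hence $h(y)\le\omega^O_y(N_\nu)+c$, and $\omega^O_y(N_\nu)>0$.
\end{proof}

\begin{theorem}
\label{th.pos}
Let $\nu\in\PP$. A positive $\mu\in\MM$ is good if and only if $\mu(Z_\nu)=0$. Moreover, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $Z_\nu=N_\nu$.
\item A measure $\mu\in\MM$ is good if and only if $|\mu|(N_\nu)=0$.
\item There is a Borel set $F$ such that $\mu\in\MM_1$ is good if and only if $|\mu|(F)=0$.
\item If $\mu\in\MM_1$ is good, then so is $|\mu|$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{th.main}(i) and Proposition \ref{prop.Z}. Under (a) we have $\mu H=\one_{N_\nu}\cdot\mu$, which gives (b). Clearly (b) implies (c), and (c) implies (d). If $y\in Z_\nu\setminus N_\nu$, then $\mu=\delta_y-H(y,\cdot)$ is good. But $|\mu|(Z_\nu)\ge1$, so $|\mu|$ is not good. Thus (d) implies (a).
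\end{proof}

For the Dirichlet Laplacian on a smooth bounded domain and $\nu=V\,dx$, our solutions with bounded data $\mu\in\MM_1$ are the distributional solutions of \cite{OP}. Taking $\mu=\delta_y$, we see that $Z_\nu$ is the universal zero-set $Z$ of that paper.

\begin{corollary}
\label{cor.frac}
Let $0<\alpha<2$, let $A$ be the fractional Laplacian $\Delta^{\alpha/2}$ on a bounded open set $E\subset\BR^d$ with zero exterior condition, and let $\nu\in\PP$. Then $Z_\nu=N_\nu$ or $Z_\nu=E$. The latter holds whenever $N_\nu$ has positive Lebesgue measure.
\end{corollary}
\begin{proof}
A non-empty cofinely open Borel set has positive measure. By Proposition \ref{prop.Z}, it is therefore enough to show that $m(Z_\nu)>0$ implies $Z_\nu=E$. Take a compact $F\subset Z_\nu$ with $m(F)>0$, and suppose that $y\notin Z_\nu$. The set $O=\{\phi>\phi(y)/2\}\setminus F$ is a cofine neighborhood of $y$ contained in $E_\nu$, and $\BE_yB_{\tau_O}<\infty$ by Lemma \ref{lm.ker}(i). The L\'evy system formula gives
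\[
\omega^O_y(F)\ge c_{d,\alpha}\,\BE_y\int_0^{\tau_O}\int_F|Y_t-z|^{-d-\alpha}\,dz\,dt>0.
\]
Formula \eqref{eq5.2} holds for this $O$ as well, and yields $H1(y)>0$. This is a contradiction.
\end{proof}

\begin{example}
\label{ex.plane}
Let $A=\Delta^{\alpha/2}-1$ on $\BR^d$ with $1<\alpha\le2$, and let $\nu=|x_1|^{-p}\,dx$ with $p\ge1$. We claim that
\[
N_\nu=\{x_1=0\},\qquad Z_\nu=\BR^d\ \mbox{ if }p<\alpha,\qquad Z_\nu=N_\nu\ \mbox{ if }p\ge\alpha.
\]
For the Laplacian, the threshold $p=2$ appears in \cite{OP}.

Let $\eta$ be the first coordinate of the stable process before the exponential killing. It has jointly continuous local times $\ell^r_t$ and hits $0$ at a finite time $T$. If $\eta_0=0$, then $\ell^0_t>0$ for $t>0$, so $\int|r|^{-p}\ell^r_t\,dr=\infty$. This identifies $N_\nu$.

Now let $\eta_0\neq0$ and $I_p=\int_0^T|\eta_t|^{-p}\,dt$. The expectation of $\ell^r_T$ is largest when $\eta_0=r$, and then it equals $c|r|^{\alpha-1}$ by scaling. As the path is bounded on $[0,T]$, we get $I_p<\infty$ a.s.\ for $p<\alpha$. By scaling and symmetry, $c_0=\BE e^{-I_\alpha}$ does not depend on $\eta_0$. The first time at which $|\eta_t-\eta_0|\ge|\eta_0|/2$ is a.s.\ positive and smaller than $T$. The strong Markov property at this time gives $c_0=bc_0$ with $b<1$. So $I_\alpha=\infty$ a.s., and hence $I_p=\infty$ a.s.\ for $p\ge\alpha$. The claim follows from Proposition \ref{prop.Z}.

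Thus for $1\le p<\alpha$ no non-zero positive measure is good, however regular it may be. On the other hand, $H(y,\cdot)$ is unchanged when $y$ is reflected in $\{x_1=0\}$. Hence every bounded measure that is odd in $x_1$ is good.
\end{example}

\section{Extension to signed and complex potentials}
\label{sec6}

We write a signed or complex potential in polar form $q\cdot\nu$, where $\nu\in\PP$ and $q$ is a Borel function with $|q|=1$. We consider
\begin{equation}
\label{eq6.1}
-Au+qu\cdot\nu=\mu.
\end{equation}
In this section $\MM_1$ is the Banach space of bounded complex measures. A solution to \eqref{eq6.1} is a Borel function $u\in L^1(E;\nu)$ such that $u+R(qu\cdot\nu)=R\mu$ q.e. Let $\GG_q$ be the set of $\mu\in\MM_1$ for which a solution exists. The symbols $B$, $S$, $K$, $H$, $N_\nu$, $Z_\nu$ still refer to the positive measure $\nu$. Theorem \ref{th.main} extends to complex data by linearity. Put
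\[
Qf=K((1-q)f).
\]

\begin{lemma}
\label{lm.range}
$\GG_q=\{\beta-\beta Q:\beta\in\MM_1,\ \beta H=0\}=\{\beta-\beta H-\beta Q:\beta\in\MM_1\}$.
\end{lemma}
\begin{proof}
If $u$ solves \eqref{eq6.1}, then it solves \eqref{eq1.1} with datum $\beta=\mu+(1-q)u\cdot\nu$. By Theorem \ref{th.main}, $\beta H=0$ and $u\cdot\nu=\beta K$, so $\mu=\beta-\beta Q$. Conversely, if $\beta H=0$, then $w_\beta$ solves \eqref{eq6.1} with datum $\beta-\beta Q$. For the second equality, replace $\beta$ by $\beta-\beta H$ and use $H^2=H$ and $HQ=0$.
\end{proof}

Let ${\cal K}_q$ be the space of bounded universally measurable functions $\varphi$ such that $\varphi=H\varphi+Q\varphi$ on $E$. This is an integral form of the adjoint homogeneous equation in $E_\nu$, with the values on $N_\nu$ left free. For $t<S$, and for $t=S$ when $B_S<\infty$, put $B^q_t=\int_0^tq(Y_s)\,dB_s$. Define
\[
\Gamma(y)=\BE_y\int_0^S\big|e^{-B^q_t}\big|\,dB_t.
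\]

\begin{theorem}
\label{th.complex}
Let $\nu\in\PP$, $|q|=1$ and $\mu\in\MM_1$.
\begin{enumerate}[\rm(i)]
\item There is a diffuse $\lambda\in\MM_1$ with $\mu+\lambda\in\GG_q$ if and only if $|\mu_c|(N_\nu)=0$.
\item The measure $\mu$ lies in the closure of $\GG_q$ if and only if $\langle\mu,\varphi\rangle=0$ for all $\varphi\in{\cal K}_q$.
\item If $\Gamma$ is bounded, then $\GG_q$ is closed, and $\mu\in\GG_q$ if and only if $\mu H_q=0$, where
\[
H_qf(y)=\BE_y\big[e^{-B^q_\tau}f(Y_\tau);\,\tau<\infty,\ B_\tau<\infty\big].
\]
\item The set $\GG_q$ is also closed if the measures $|1-q|G(\cdot,y)\cdot\nu$, $y\in E$, are uniformly bounded and uniformly countably additive.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\beta\in\MM_1$. The measure $\beta Q\ll\sigma$ is diffuse. So is $(\one_{E_\nu}\cdot\beta)H$, because $\tau>0$ $\BP_y$-a.s.\ for $y\in E_\nu$. Hence $\beta-\beta H-\beta Q$ differs from $\one_{E_\nu}\cdot\beta$ by a diffuse measure. By Lemma \ref{lm.range}, the condition is necessary. Taking $\beta=\mu_c$ shows that it is sufficient.

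(ii) Write $P=H+Q$. By Lemma \ref{lm.range}, every $\varphi\in{\cal K}_q$ annihilates $\GG_q$, and hence its closure. Suppose that $\mu$ is not in the closure. Choose a continuous linear functional $\Lambda$ on $\MM_1$ that vanishes on $\GG_q$ but not at $\mu$. Let $\pi_0=|\mu|+\sigma$ and $\pi=\pi_0+\pi_0H$. Since $H^2=H$ and $Q(y,\cdot)\ll\sigma$, the subspace $L^1(\pi)\subset\MM_1$ is invariant under $P$. On this subspace $\Lambda$ is integration against a bounded Borel function $\psi$. For all $\beta\in L^1(\pi)$,
\[
\langle\beta,\psi-P\psi\rangle=\Lambda(\beta-\beta P)=0.
\]
So $\varphi:=P\psi$ equals $\psi$ $\pi$-a.e., and in particular $\sigma$-a.e. It also equals $\psi$ at every point of $N_\nu$. Therefore $P\varphi=P\psi=\varphi$ everywhere. Thus $\varphi\in{\cal K}_q$ and $\langle\mu,\varphi\rangle=\Lambda(\mu)\ne0$.

(iii) Define the bounded kernels
\[
K_qf(y)=\BE_y\int_0^Se^{-B^q_t}f(Y_t)\,dB_t,\qquad Q_qf=K_q((1-q)f).
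\]
Let $D=B-B^q$, so that $dD_s=(1-q(Y_s))\,dB_s$. Whenever $B_t<\infty$,
\begin{equation}
\label{eq6.2}
e^{-B^q_t}-e^{-B_t}=\int_0^te^{-B^q_s}e^{-(B_t-B_s)}\,dD_s=\int_0^te^{-B_s}e^{-(B^q_t-B^q_s)}\,dD_s.
\end{equation}
Integrate over $(0,S)$ against $f(Y_t)\,dB_t$, with $f$ bounded, and apply \eqref{eq3.2}. The double integrals converge absolutely because $\Gamma$ is bounded and $K1\le1$. We get $K_q-K=Q_qK=QK_q$, and so $Q_q-Q=Q_qQ=QQ_q$. Thus $I+Q_q$ is the inverse of $I-Q$.

Next take $t=S$ in the first equality of \eqref{eq6.2}, and multiply by $f(Y_S)\one_{\{S<\infty,\,B_S<\infty\}}$. Using \eqref{eq3.2} and the proof of Lemma \ref{lm.ker}(ii), we obtain $H_q=H+Q_qH$. By Lemma \ref{lm.range}, $\mu\in\GG_q$ if and only if $\mu(I+Q_q)H=0$, that is, $\mu H_q=0$. Since $H_q$ is bounded, $\GG_q$ is closed.

(iv) By Theorem \ref{th.main}(ii), $K(y,\cdot)=w_{\delta_y}\cdot\nu\le G(\cdot,y)\cdot\nu$. So the measures $\beta Q$ with $\|\beta\|_{TV}\le1$ are bounded and uniformly countably additive. They lie in $L^1(\sigma)$, and hence form a relatively weakly compact set there. The square of a weakly compact operator on $L^1(\sigma)$ is compact. (For both facts see \cite[Sections IV.8, VI.8]{DS}.) Therefore $Q^3$ is compact on $\MM_1$, and $I-Q$ is a Fredholm operator. It maps the closed subspace $\{\beta:\beta H=0\}$ onto a closed subspace, which is $\GG_q$.
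\end{proof}

If $\mbox{Re}\,q\ge\delta>0$, then $\Gamma\le1/\delta$, so (iii) applies to every sectorial potential. For real $q$, the hypothesis of (iv) concerns only the negative part of the potential and involves no smallness. For the Laplacian or the fractional Laplacian on a bounded open set, it holds when the negative part, extended by zero, is in the Kato class. The positive part may then be any measure in $\PP$.

For positive solutions no hypothesis is needed. The series in the next proof is the one used in the theory of the gauge (see \cite{CZ}).

\begin{theorem}
\label{th.signed}
Let $\nu\in\PP$, let $q$ take values in $\{-1,1\}$, and let $\mu\in\MM_1$ be positive. Then \eqref{eq6.1} has a non-negative solution if and only if
\[
\mu(Z_\nu)=0\qquad\mbox{and}\qquad\int_E\Gamma\,d\mu<\infty.
\]
\end{theorem}
\begin{proof}
Now $Q$ is a positive kernel and $D=B-B^q$ is increasing. Induction on $n$, using \eqref{eq3.2}, gives
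\begin{align*}
Q^nK1(y)&=\BE_y\int_0^Se^{-B_t}\frac{D_t^n}{n!}\,dB_t,\\
Q^nH1(y)&=\BE_y\Big[e^{-B_S}\frac{D_S^n}{n!};\,S<\infty,\ B_S<\infty\Big].
\end{align*}
Hence $\sum_{n\ge0}Q^nK1=\Gamma$, and each $Q^nH1$ vanishes outside $Z_\nu=\{H1>0\}$.

Let $u\ge0$ be a solution, and put $\beta=\mu+(1-q)u\cdot\nu\ge\mu$. As in Lemma \ref{lm.range}, $\beta H=0$ and $\beta=\mu+\beta Q$. The first relation gives $\mu(Z_\nu)=0$. The second gives $\beta\ge\sum_n\mu Q^n$, so $\langle\mu,\Gamma\rangle\le\langle\beta,K1\rangle<\infty$.

Conversely, assume both conditions and set $\beta=\sum_{n\ge0}\mu Q^n$. Since $Q1\le2K1$, the mass of $\beta$ is at most $\mu(E)+2\langle\mu,\Gamma\rangle$. Moreover, $\beta H=0$ and $\beta-\beta Q=\mu$. So $w_\beta\ge0$ is a solution.
\end{proof}

\begin{example}
The closure in Theorem \ref{th.complex}(ii) cannot be omitted. Let $E=\{2,3,\dots\}$ with counting measure, and let $A=-I$, $q=-1$ and $\nu(\{k\})=1-1/k$. Then \eqref{eq6.1} reads $u(k)/k=\mu(\{k\})$, and
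\[
\GG_q=\Big\{\mu:\sum_kk|\mu(\{k\})|<\infty\Big\}.
\]
This is a dense proper subspace of $\MM_1$. So for general signed potentials, the good measures cannot be described by the vanishing of any family of continuous linear functionals.
\end{example}

\end{document}
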